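\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\rad}{rad}

\title[The First Moment of Cubic Hecke $L$-functions]{A Short Proof of the First Moment Asymptotic for Cubic Hecke $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hamdar's asymptotic formula for the first moment of cubic Hecke $L$-functions over $\Q(\sqrt{-3})$ at any point $s$ of the critical strip, including the secondary term and the transition at $s=\frac13$. The error term improves from $Q^{(11-6s)/10+\epsilon}$ to $Q^{1-s/2+\epsilon}$.

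The proof needs no approximate functional equation, no large sieve, no second moment of Hecke $L$-functions, and no cancellation between separately computed terms. It interpolates between a trivial bound and a mean square estimate for Dirichlet series of Gauss sums, which we prove from Bessel's inequality. Patterson's work on the cubic theta function enters only to put one constant in closed form.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

The first moment of a family of cubic $L$-functions has two sources of main terms: the cubes, and the bias of cubic Gauss sums. Let $\omega=e^{2\pi i/3}$ and consider the family
\[\cF_3=\Big\{\chi_q=\Big(\frac{\cdot}{q}\Big)_3\;:\;1\ne q\in\Z[\omega],\ q\equiv1\ (\mathrm{mod}\ 9),\ q\text{ squarefree}\Big\}.\]
Luo \cite{Luo} found the leading term of its first moment at $s=\frac12$. Over function fields, David and Meisner \cite{DM} showed that the cubic first moment changes its behaviour at $s=\frac13$. Hamdar \cite[Theorem 1.2]{Ham} then obtained both main terms for $\cF_3$ and all $0\le s\le1$, with error $O(Q^{(11-6s)/10+\epsilon})$. We reprove that theorem in the following form, where $\widetilde W(w)=\int_0^\infty W(x)x^{w-1}\,dx$.

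\begin{theorem}\label{main}
Fix $\epsilon>0$, a smooth function $W$ with compact support in $(0,\infty)$, and $s\in\C$ with real part $\sigma\in[0,1]$. If $s\neq\frac13$, then as $Q\to\infty$,
\[\sum_{\chi_q\in\cF_3}L(s,\chi_q)W\Big(\frac{N(q)}Q\Big)=C_s\widetilde W(1)Q+E_s\widetilde W(4/3-s)Q^{4/3-s}+O\big(Q^{1-\sigma/2+\epsilon}\big).\]
The constant $C_s$ is given by \eqref{Cs} for $\sigma>0$, and $E_s$ by \eqref{Es} for $\sigma<\frac23$. Outside these ranges the corresponding term is absorbed by the error, whatever its constant.

At $s=\frac13$,
\[\sum_{\chi_q\in\cF_3}L(1/3,\chi_q)W\Big(\frac{N(q)}Q\Big)=C_{1/3}\widetilde W(1)Q\log Q+D_{1/3}Q+O\big(Q^{5/6+\epsilon}\big),\]
with $C_{1/3}$ and $D_{1/3}$ given by \eqref{C13} and \eqref{D13}.
\end{theorem}

Since $1-\frac\sigma2\le\frac{11-6\sigma}{10}$, with equality only at $\sigma=1$, this contains Hamdar's theorem.

The proof in \cite{Ham} splits the moment by an unbalanced approximate functional equation. One half is treated with Heath-Brown's cubic large sieve \cite{HB}. The other half uses the continuation, convexity bound and residues of Kubota's series $\psi(r,u)$, taken from \cite{Pat,HBP}. Each half produces a term depending on the point of splitting, and these two terms have to be evaluated exactly to see that they cancel.

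The other route to such results is through multiple Dirichlet series, continued by a tube theorem as in \cite{DGH}. Friedberg, Hoffstein and Lieman \cite{FHL} treat weighted moments without the squarefree condition. Gao and Zhao \cite{GZ} adapt to characters of fixed order the idea of \v Cech \cite{Cech} of applying a functional equation directly to imprimitive characters. Hong \cite{Hong} combines the tube theorem with interpolation to find, under GRH, the secondary term for cubic Dirichlet $L$-functions. Closest to Theorem \ref{main} is the work of Diaconu, Ion, Pa\c sol and Popa \cite[Theorem B]{DIPP}. For the family of all squarefree ideals prime to $3$, at $s=\frac12$, they obtain both terms with error $O(Q^{13/18+\epsilon})$, which is smaller than ours at that point. Their method uses Weyl group multiple Dirichlet series, the functional equation of Kubota's series, and the large sieve.

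Our strategy is the following. We show that $\sum_q L(s,\chi_q)N(q)^{-w}$ continues to $\Re(w)>1-\sigma/2$ with poles only at $w=1$ and $w=\frac43-s$. The transition at $s=\frac13$ is the collision of these poles, so there is nothing to cancel. As in \cite{Sou,DW,DIPP}, we sieve for squarefree $q$ and study the sum over the multiples of $\ell^2$. We estimate it in two regions.
\begin{itemize}
\item When $\Re(w)$ is large, we use only that $\chi_q$ is periodic modulo $q/\ell$.
\item When $\Re(w)<0$, Poisson summation in $q$ leads to the series $\psi(k\ell,s+w)$, and we need only a bound on average over the single variable $k\ell$.
\end{itemize}
Both estimates have the same dependence on $\ell$, and the three lines theorem carries it to the region in between. This observation is what removes the large sieve and the second moment. The average bound for $\psi$ is proved in Section \ref{sec:kubota}, together with the continuation of $\psi$.

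Apart from textbook material, the asymptotic formula rests on three classical results: Epstein's functional equation, Bochner's tube theorem, and Kubota's theorem that the cubic symbol defines a character of a congruence subgroup. The constants are computed afterwards, in Section \ref{sec:constants}.

\section{Background and Preliminaries}

Throughout, $\sigma=\Re(s)$ and $\tau=\Re(w)$. The letter $A$ denotes an exponent whose value is unimportant; it may depend on $\epsilon$ and on the range of the real parts. A \emph{tube} is a set defined by conditions on real parts only. We call a function on an open tube \emph{moderate} if it is holomorphic, and is polynomially bounded whenever the real parts are confined to a compact subset of their range.

\subsection{Cubic Symbols and Gauss Sums}

Put $K=\Q(\omega)$, $\cO=\Z[\omega]$, $\lambda=\sqrt{-3}$ and $e(z)=\exp(2\pi i(z+\bar z))$, so that $e$ is trivial on $\lambda^{-1}\cO$. An element of $\cO$ is \emph{primary} if it is $\equiv1\pmod3$. The letters $d,m,q,\ell$ always denote primary elements, with $\ell$ squarefree, and $\varpi$ denotes a primary prime. The letter $\eta$ runs over the nine elements $\omega^a\lambda^b$ with $0\le a,b\le2$.

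The symbol $\chi_m=(\frac{\cdot}{m})_3$ is periodic modulo $\rad m$, and is principal exactly when $m$ is a cube. Cubic reciprocity says that $\chi_m(q)=\chi_q(m)$. Its supplements say that the maps $m\mapsto\chi_m(\eta)$ are the nine characters of the group of primary classes modulo $9$. Hence, for every $q\equiv1\pmod 9$, squarefree or not, and $\sigma>1$,
\begin{equation}\label{L}
L(s,\chi_q)=\frac16\sum_{0\ne n\in\cO}\frac{\chi_q(n)}{N(n)^s}=\frac1{1-3^{-s}}\sum_m\frac{\chi_m(q)}{N(m)^s}.
\end{equation}

For $r\in\cO$ let $g(r,m)=\sum_{a\bmod m}\chi_m(a)e(ra/m)$. A change of variable, and the Chinese remainder theorem with reciprocity, give
\begin{equation}\label{gmult}
g(rb,m)=\overline{\chi_m(b)}\,g(r,m),\qquad g(r,mm')=g(r,m)\,g(rm,m')
\end{equation}
for $(b,m)=(m,m')=1$. Suppose $\varpi\nmid r$, $0\le j\le2$ and $i\ge1$. By orthogonality, $g(r\varpi^j,\varpi^i)=0$ unless $i=j+1$, and in that case the sum reduces to a Gauss sum modulo $\varpi$:
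\begin{equation}\label{glocal}
|g(r,\varpi)|^2=N(\varpi),\qquad g(r\varpi,\varpi^2)=N(\varpi)\overline{g(r,\varpi)},\qquad g(r\varpi^2,\varpi^3)=-N(\varpi)^2 .
\end{equation}

\subsection{Two Analytic Tools}

Put $X(s)=(2\pi/\sqrt3)^{2s-1}\Gamma(1-s)/\Gamma(s)$. By Stirling's formula, $X$ is moderate on $\sigma<1$.

\begin{lemma}\label{epstein}
Let $a:\cO\to\C$ be periodic modulo $f\neq0$, with $|a|\le1$. Put
\[D(s,a)=\sum_{n\ne0}\frac{a(n)}{N(n)^s},\qquad \hat a(k)=\sum_{n\bmod f}a(n)\,e\Big(\frac{kn}{\lambda f}\Big).\]
Then $(s-1)D(s,a)$ is entire of finite order, with value $\frac{2\pi}{\sqrt3}\hat a(0)/N(f)$ at $s=1$, and
\begin{equation}\label{FE}
D(s,a)=X(s)N(f)^{-s}\sum_{k\ne0}\hat a(k)N(k)^{s-1}\qquad(\sigma<0).
\end{equation}
For bounded $\sigma$ we have, uniformly in $a$ and $f$,
\begin{equation}\label{trivial}
(s-1)D(s,a)\ll_\epsilon N(f)^{\max(0,1-\sigma)+\epsilon}(1+|s|)^A.
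\end{equation}
\end{lemma}

\begin{proof}
Everything except \eqref{trivial} is Epstein's theorem \cite{Eps}, that is, Poisson summation, applied to each class modulo $f$. The bound is clear for $\sigma\ge1+\epsilon$. For $\sigma\le-\epsilon$ it follows from \eqref{FE} and $|\hat a|\le N(f)$. The Phragm\'en--Lindel\"of principle covers the remaining strip.
\end{proof}

\begin{lemma}\label{bochner}
A moderate function on the tube over a connected open set $B\subset\mathbb R^2$ extends to a moderate function on the tube over the convex hull of $B$.
\end{lemma}

\begin{proof}
The holomorphic extension is Bochner's theorem \cite{Boc}. Applying that theorem to $1/(F-c)$ shows that the extension of a function $F$ takes no new values. Any compact subset of the hull lies in the hull of a connected open set $B'$ with compact closure in $B$. If $F$ is moderate, then $F(s,w)(s+A)^{-A}(w+A)^{-A}$ is bounded over $B'$ for a large integer $A$, and so it is bounded over the hull of $B'$.
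\end{proof}

\subsection{The Generating Series}

For $\chi_q\in\cF_3$ the function $L(s,\chi_q)$ is entire. By \eqref{trivial}, the series
\[Z(s,w)=\sum_{\chi_q\in\cF_3}\frac{L(s,\chi_q)}{N(q)^w}\]
converges absolutely and is holomorphic for $\tau>1$, $\sigma+\tau>2$. Sections \ref{sec:kubota} and \ref{sec:sieve} prove the following.

\begin{theorem}\label{cont}
For $0<\delta<\frac1{10}$, the function $H(s,w)=(w-1)(s+w-\frac43)Z(s,w)$ extends to a moderate function on
\[\Omega_\delta=\big\{(s,w):\ \sigma<1+\delta,\ \ \tau>\max(1-\sigma,\,1-\sigma/2)+2\delta\big\}.\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Mellin inversion, the moment equals
\[\frac1{2\pi i}\int_{(3)}\frac{H(s,w)}{(w-1)(s+w-\frac43)}\widetilde W(w)Q^w\,dw.\]
We may assume that $\epsilon$ is small. Take $\delta=\epsilon/3$ and move the contour to $\tau=1-\sigma/2+\epsilon$. Since $\widetilde W$ decays rapidly, the new integral is $O(Q^{1-\sigma/2+\epsilon})$. We cross $w=1$ if $\sigma>0$, and $w=\frac43-s$ if $\sigma<\frac23$. For $s\ne\frac13$ this gives the first formula, with
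\begin{equation}\label{CE}
C_s=\frac{H(s,1)}{s-1/3},\qquad E_s=-\frac{H(s,4/3-s)}{s-1/3}.
\end{equation}
For $s=\frac13$ the double pole gives the second formula, with $C_{1/3}=H(\frac13,1)$ and $D_{1/3}=C_{1/3}\widetilde W'(1)+\widetilde W(1)\,\partial_wH(\frac13,1)$. By \eqref{CE}, this is
\begin{equation}\label{D13}
D_{1/3}=C_{1/3}\widetilde W'(1)+\widetilde W(1)\lim_{s\to1/3}(C_s+E_s).
\end{equation}
The constants \eqref{CE} are evaluated in Section \ref{sec:constants}.
\end{proof}

\section{The Series of Gauss Sums}\label{sec:kubota}

For $r\in\cO$ and $\Re(u)>2$, define
\[\psi_\ell(r,u)=\sum_{(m,\ell)=1}\frac{g(r,m)}{N(m)^u},\qquad \psi^*_\ell(r,u)=\Big(u-\frac43\Big)\psi_\ell(r,u),\]
and omit the subscript when $\ell=1$.

\begin{proposition}\label{meansquare}
Each $\psi^*(k,u)$ extends holomorphically to $\Re(u)>1$. For $R\ge1$ and $\Re(u)\ge1+\epsilon$,
\[\sum_{N(k)\le R}|\psi^*(k,u)|^2\ll_\epsilon R\,|u|^A.\]
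\end{proposition}

The continuation is due to Kubota \cite{Kub69} and Patterson \cite{Pat}. Mean square bounds of this kind were obtained by David, de Faveri, Dunn and Stucky \cite[Lemma 6.6]{DDDS}, and through the Rankin--Selberg method by de Faveri, Dunn and Hoffstein \cite{DDH}. Because we need only $\Re(u)>1$ and allow any $A$, two standard devices (see \cite{Iwa}) give both assertions at once: unfolding the norm of an incomplete Eisenstein series, and bounding Fourier coefficients by Bessel's inequality.

\subsection{An Incomplete Eisenstein Series}

The group $\mathrm{SL}_2(\C)$ acts on $\HH=\{P=(z,v)\in\C\times(0,\infty)\}$ and preserves the measure $dP=v^{-3}\,dz\,dv$, where $dz$ is Lebesgue measure. If $\gamma$ has bottom row $(c,d)$, then
\[v(\gamma P)=\frac{v}{|cz+d|^2+|c|^2v^2}.\]
Let $\Gamma$ be the group of matrices $\equiv I\pmod3$ in $\mathrm{SL}_2(\cO)$. It is normalized by $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Its upper triangular subgroup $\Gamma_\infty$ consists of the translations by $3\cO$, and we fix a fundamental parallelogram $\cP$ for this lattice. The cosets $\Gamma_\infty\backslash\Gamma$ correspond to the coprime bottom rows $(c,d)\equiv(0,1)\pmod3$.

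Kubota's theorem (\cite{Kub66}, see also \cite[I, \S2]{Pat}) states that $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\mapsto\chi_a(c)$, with value $1$ when $c=0$, is a character of $\Gamma$. Evaluating it at $\gamma^{-1}$, we see that $\kappa(\gamma)=\chi_d(c)$ is also a character. For $\Re(u)>2$ we have the absolutely convergent series
\[\cE(P,u)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\kappa(\gamma)\,v(\gamma P)^u.\]
For $\Re(u)>1$ put $I_u(\xi)=\int_\C e(-\xi z)(1+|z|^2)^{-u}\,dz$, so that $I_u(0)=\pi/(u-1)$.

\begin{lemma}
For $\Re(u)>2$ and $k\in\cO$,
\begin{align}
\int_\cP\cE(P,u)\,dz&=|\cP|\,v^u+\Phi(u)\,v^{2-u},\label{constant}\\
\int_\cP\cE(SP,u)\,e\Big(\frac{-kz}{3\lambda}\Big)\,dz&=\psi(k,u)\,v^{2-u}I_u\Big(\frac{kv}{3\lambda}\Big),\label{fourier}
\end{align}
where $\Phi(u)=\frac{2\pi}{u-1}27^{1-u}\zeta_K(3u-3)\prod_\varpi(1-N(\varpi)^{2-3u})$.
\end{lemma}

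\begin{proof}
The row $(0,1)$ gives $|\cP|v^u$ in \eqref{constant}. For $c\ne0$, write $c=\pm\eta\lambda^{3j}m$. Then $\chi_d(c)=\chi_d(\eta)\chi_m(d)$ depends only on $d$ modulo $3c$. Summing over $d$ in one class turns the integral over $\cP$ into an integral over $\C$. So $c$ contributes
\[I_u(0)\,v^{2-u}N(c)^{-u}\sum_{d\bmod 3c}\chi_d(\eta)\chi_m(d).\]
The sum vanishes unless $\eta=1$ and $m$ is a cube. In that case $j\ge1$, and the sum is $N(c)\prod_{\varpi\mid m}(1-N(\varpi)^{-1})$. Summing over the sign, $j$ and $m$ gives $\Phi(u)$.

The bottom row of $\gamma S$ is $(d,-c)$, which we write as $(m,3n)$. Thus
\[\cE(SP,u)=\sum_m\frac1{N(m)^u}\sum_{n\in\cO}\frac{\chi_m(3n)\,v^u}{(|z+3n/m|^2+v^2)^u}.\]
Splitting $n$ into classes modulo $m$ in the same way, the left side of \eqref{fourier} becomes
\[v^{2-u}I_u\Big(\frac{kv}{3\lambda}\Big)\sum_m\frac1{N(m)^u}\sum_{n\bmod m}\chi_m(3n)\,e\Big(\frac{kn}{\lambda m}\Big).\]
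Replace $n$ by $\lambda n$. Since $3\lambda=(-\lambda)^3$, the inner sum is $g(k,m)$.
\end{proof}

The only pole of $\Phi$ in $\Re(u)>1$ is at $u=\frac43$, and we choose a test function that removes it. Let $\phi(y)=\log y-\frac23\log^2y$ for $y>1$, and $\phi(y)=0$ for $y\le1$. Then
\[\beta(u):=\int_0^\infty\phi(y)y^{-u}\,\frac{dy}y=\frac{u-4/3}{u^3}\qquad(\Re(u)>0).\]
For $T>0$, put
\[\Theta_T(P)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\kappa(\gamma)\,\phi\big(Tv(\gamma P)\big)=\frac1{2\pi i}\int_{(3)}\beta(u)\cE(P,u)T^u\,du.\]

\begin{lemma}\label{norm}
For all $T>0$ we have $\int_{\Gamma\backslash\HH}|\Theta_T|^2\,dP\ll_\epsilon T^2+T^{2+\epsilon}$.
\end{lemma}

\begin{proof}
As $\kappa$ is a character, $\Theta_T(\gamma P)=\overline{\kappa(\gamma)}\Theta_T(P)$. We unfold the factor $\overline{\Theta_T}$ and apply \eqref{constant}:
\begin{align*}
\int_{\Gamma\backslash\HH}|\Theta_T|^2\,dP&=\int_0^\infty\phi(Tv)\int_\cP\Theta_T(P)\,dz\,\frac{dv}{v^3}\\
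&=|\cP|\,T^2\int_1^\infty\phi(y)^2\frac{dy}{y^3}+\frac1{2\pi i}\int_{(3)}\Phi(u)\beta(u)^2T^{2u}\,du.
\end{align*}
The unfolding converges absolutely, because $\phi(y)\ll y^3$ shows that the terms with $c\ne0$ contribute $O(T^3/v)$ in absolute value to the integral over $\cP$. On $1+\epsilon/2\le\Re(u)\le3$ the function $\Phi\beta^2$ is holomorphic, and it is $O_\epsilon(|u|^{-4})$ by the convexity bound for $\zeta_K$. Move the contour to $\Re(u)=1+\epsilon/2$.
\end{proof}

\subsection{The Mean Square}

\begin{proof}[Proof of Proposition \ref{meansquare}]
We may assume $\epsilon<1$. Let $0<V\le1$ and $B=\cP\times[V,\infty)$.

We first show that, for any $P$, there are $O(V^{-2})$ elements $\gamma\in\Gamma$ with $\gamma P\in B$. Such a $\gamma$ is determined by its bottom row, and $((cz+d)/\sqrt v,\,c\sqrt v)$ is a primitive vector of length at most $L=V^{-1/2}$ in an $\cO$-lattice in $\C^2$ with determinant of modulus $1$. Take a basis $x_1,x_2$ in which $x_1$ is a shortest vector, of length $r$; we may assume $r\le L$. The component of $x_2$ orthogonal to $x_1$ has length $1/r$. Hence there are $O((Lr)^2(L/r)^2)=O(V^{-2})$ vectors $ax_1+bx_2$ of length at most $L$ with $b\ne0$. Only six primitive vectors have $b=0$.

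The function $|\Theta_T(SP)|^2$ is $\Gamma$-invariant, and has the same integral over $\Gamma\backslash\HH$ as $|\Theta_T|^2$. By Lemma \ref{norm} and the count above, its integral over $B$ is $\ll V^{-2}(T^2+T^{2+\epsilon})$. The functions $e(kz/3\lambda)$ are orthogonal on $B$, which has measure $O(V^{-2})$. So Bessel's inequality gives
\[\Big(\sum_{k\in\cO}|b_k(T)|^2\Big)^{1/2}\ll V^{-2}(T+T^{1+\epsilon/2}),\quad\text{where}\quad b_k(T)=\int_B\Theta_T(SP)\,e\Big(\frac{-kz}{3\lambda}\Big)\,dP.\]
The lower left entry of $\gamma S$ is never zero, so $v(\gamma SP)\le1/V$ on $B$. Therefore $b_k(T)=0$ for $T\le V$. As $\epsilon$ is arbitrary, it follows that $J_k(u)=\int_0^\infty b_k(T)T^{-u-1}\,dT$ is holomorphic for $\Re(u)>1$. By Minkowski's inequality,
\begin{equation}\label{J}
\Big(\sum_k|J_k(u)|^2\Big)^{1/2}\ll_\epsilon V^{-1-\Re(u)}\qquad(\Re(u)\ge1+\epsilon).
\end{equation}

For $\Re(u)>2$ we have $\int_0^\infty\Theta_T(P)T^{-u-1}\,dT=\beta(u)\cE(P,u)$, so \eqref{fourier} gives
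\[J_k(u)=\beta(u)\psi(k,u)V^{-u}M_k(u),\qquad M_k(u)=\int_1^\infty I_u\Big(\frac{kVy}{3\lambda}\Big)y^{-u}\,\frac{dy}y.\]
The function $M_k$ is holomorphic for $\Re(u)>1$. Since $e(x)=1+O(|x|^\epsilon)$,
\[M_k(u)=\frac{\pi}{u(u-1)}+O_\epsilon\big((|k|V)^\epsilon\big)\qquad(\Re(u)\ge1+\epsilon).\]
Given $U\ge3$, choose $V=c_\epsilon R^{-1/2}U^{-2/\epsilon}$ with $c_\epsilon>0$ small. Then $|M_k(u)|\ge U^{-2}$ whenever $N(k)\le R$, $\Re(u)\ge1+\epsilon$ and $|u|\le U$. The formula $\psi^*(k,u)=u^3V^uJ_k(u)/M_k(u)$ continues $\psi^*(k,u)$ to this region. There, by \eqref{J},
\[\sum_{N(k)\le R}|\psi^*(k,u)|^2\ll_\epsilon U^{10}V^{-2}\ll_\epsilon R\,U^{10+4/\epsilon}.\]
Taking $U=3|u|$ completes the proof.
\end{proof}

\subsection{The Coprimality Condition}

We pass from $\psi$ to $\psi_\ell$ one prime at a time, by the device of Heath-Brown and Patterson \cite[Lemma 3]{HBP}.

\begin{lemma}\label{coprime}
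For $r\ne0$, each $\psi^*_\ell(r,u)$ extends holomorphically to $\Re(u)>1$. For $\Re(u)\ge1+\epsilon$,
\[\sum_{r\ne0}\ \sum_{\ell\mid r}\frac{|\psi_\ell^*(r,u)|}{N(r)^{1+\epsilon}}\ll_\epsilon|u|^A.\]
\end{lemma}

\begin{proof}
Let $\varpi\nmid\ell r$, and write $p=N(\varpi)$, $G=g(r,\varpi)$ and $f_j=\psi_{\ell\varpi}(r\varpi^j,u)$. By \eqref{gmult}, $f_j$ depends only on $j$ modulo $3$. Sorting $m$ by its power of $\varpi$, and using \eqref{gmult} and \eqref{glocal}, we find that $\psi_\ell(r\varpi^j,u)$ equals
\[f_0+Gp^{-u}f_1,\qquad f_1+\overline Gp^{1-2u}f_0,\qquad (1-p^{2-3u})f_2\]
for $j=0,1,2$ respectively. Solving these equations gives
\begin{equation}\label{solve}
\begin{aligned}
(1-p^{2-3u})f_0&=\psi_\ell(r,u)-Gp^{-u}\psi_\ell(r\varpi,u),\\
(1-p^{2-3u})f_1&=\psi_\ell(r\varpi,u)-\overline Gp^{1-2u}\psi_\ell(r,u),\\
(1-p^{2-3u})f_2&=\psi_\ell(r\varpi^2,u).
\end{aligned}
\end{equation}
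For $\Re(u)>1$ we have $|1-p^{2-3u}|\ge\frac12$, and the coefficients on the right have modulus at most $1$. The continuation follows by induction on the number $\nu(\ell)$ of prime factors of $\ell$. Moreover $|f_j|\le2\sum_{i=0}^j|\psi_\ell(r\varpi^i,u)|$ for every $j\ge1$. So the same induction gives, for any $r\ne0$ divisible by $\ell$,
\[|\psi_\ell^*(r,u)|\le2^{\nu(\ell)}\sum_{d\mid r,\ d\mid\ell^\infty}|\psi^*(r/d,u)|.\]
Write $r=dk$. By the divisor bound, the sum in the lemma is
\[\ll_\epsilon\sum_dN(d)^{-1-\epsilon/2}\sum_{k\ne0}|\psi^*(k,u)|N(k)^{-1-\epsilon/2}.\]
Now apply Cauchy--Schwarz and Proposition \ref{meansquare} on dyadic ranges of $N(k)$.
\end{proof}

Applying the lemma with $\epsilon/2$ shows that its series converges locally uniformly.

\section{The Squarefree Sieve}\label{sec:sieve}

For $\sigma,\tau>1$, M\"obius inversion gives
\begin{equation}\label{mobius}
Z(s,w)+\zeta_K(s)=\sum_\ell\mu(\ell)Z_\ell(s,w),\qquad Z_\ell(s,w)=\sum_{\substack{q\equiv1\ (\mathrm{mod}\ 9)\\ \ell^2\mid q}}\frac{L(s,\chi_q)}{N(q)^w},
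\end{equation}
where $\zeta_K(s)$ is the term $q=1$. Put $\Pi(s,w)=(s-1)(w-1)(s+w-\frac43)$.

\subsection{Continuing Each Term}

\begin{lemma}\label{each}
Each $\Pi Z_\ell$ extends to a moderate function on the tube $\sigma+\tau>1$.
\end{lemma}

\begin{proof}
Write $q=\ell^2n$. The character $\chi_q$ is periodic modulo $\ell n$. So \eqref{trivial} gives, with $\theta=\max(0,1-\sigma)+\epsilon$,
\begin{equation}\label{first}
(s-1)Z_\ell(s,w)\ll(1+|s|)^AN(\ell)^{\theta-2\tau}\sum_{n\neq 0}N(n)^{\theta-\tau}.
\end{equation}
Hence $\Pi Z_\ell$ is moderate on $\tau>1$, $\sigma+\tau>2$.

Next let $a_m(n)=\chi_m(\ell^2n)$ if $\ell^2n\equiv1\pmod9$, and $a_m(n)=0$ otherwise. This function is periodic modulo $9m$, and by \eqref{L},
\begin{equation}\label{second}
Z_\ell(s,w)=\frac{N(\ell)^{-2w}}{1-3^{-s}}\sum_{(m,\ell)=1}\frac{D(w,a_m)}{N(m)^s}.
\end{equation}
By \eqref{trivial} again, $\Pi Z_\ell$ is moderate on $\sigma>1$, $\sigma+\tau>2$. These two regions cover the half-plane $\sigma+\tau>2$.

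For $\tau<0$ we apply \eqref{FE} to $D(w,a_m)$. To compute $\hat a_m$, write $n=9\lambda x+my$ with $x$ modulo $m$ and $y$ modulo $9$. Only the class $y$ with $\ell^2my\equiv1\pmod9$ contributes, so \eqref{gmult} gives
\begin{equation}\label{ahat}
\hat a_m(k)=e\Big(\frac{ky}{9\lambda}\Big)\chi_m(9\lambda\ell^2)\,g(k,m)=e\Big(\frac{ky}{9\lambda}\Big)\chi_m(9\lambda)\,g(k\ell,m).
\end{equation}
For fixed $k$ and $\ell$, the factor in front of $g(k\ell,m)$ has modulus $1$ and depends only on $m$ modulo $9$. It therefore equals $\sum_\eta c_\eta(k,\ell)\overline{\chi_m(\eta)}$ with $|c_\eta(k,\ell)|\le1$. For $\tau<0$ and $\sigma+\tau>2$ the sum over $k$ and $m$ converges absolutely, and we obtain
\begin{equation}\label{third}
Z_\ell(s,w)=\frac{X(w)\,81^{-w}N(\ell)^{-2w}}{1-3^{-s}}\sum_\eta\sum_{k\ne0}c_\eta(k,\ell)\,\frac{\psi_\ell(\eta k\ell,s+w)}{N(k)^{1-w}}.
\end{equation}
By Lemma \ref{coprime}, this continues $\Pi Z_\ell$ to a moderate function on $\tau<0$, $\sigma+\tau>1$. The union of this region with $\sigma+\tau>2$ is connected, and its convex hull is $\sigma+\tau>1$. Lemma \ref{bochner} finishes the proof.
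\end{proof}

\subsection{Summing Over $\ell$}

\begin{proof}[Proof of Theorem \ref{cont}]
Put $F_\ell(s,w)=N(\ell)^{s+2w-2-3\delta}\,\Pi(s,w)Z_\ell(s,w)$. We claim that
\begin{equation}\label{claim}
\sum_\ell|F_\ell(s,w)|\ll(1+|s|+|w|)^A
\end{equation}
when $(\sigma,\tau)$ lies in a compact subset of the region $\sigma\le1+\delta$, $\sigma+\tau\ge1+2\delta$.

Suppose first that $\sigma\le1+\delta$ and $\sigma+\tau\ge3$. Taking $\epsilon=\delta$ in \eqref{first}, we have $\theta\le1-\sigma+2\delta$. Thus $F_\ell\ll N(\ell)^{-1-\delta}(1+|s|+|w|)^A$, and \eqref{claim} follows.

The bound \eqref{claim} also holds when $(\sigma,\tau)$ is the point $\mathbf p_0=(1+2\delta,-\delta)$. There $\Re(s+w)=1+\delta$, and \eqref{third} gives
\[\sum_\ell|F_\ell(s,w)|\ll(1+|s|+|w|)^A\sum_\eta\sum_\ell\sum_{k\ne0}\frac{|\psi^*_\ell(\eta k\ell,s+w)|}{N(k\ell)^{1+\delta}},\]
to which Lemma \ref{coprime} applies.

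Now let $\mathbf p=(\sigma,\tau)$ satisfy $\sigma\le1+\delta$ and $1+2\delta\le\sigma+\tau<3$. Along the ray from $\mathbf p_0$ through $\mathbf p$, the first coordinate decreases and the sum of the coordinates increases. The sum reaches $3$ at a point $\mathbf p_1=\mathbf p_0+t_1(\mathbf p-\mathbf p_0)$ with $1<t_1<2/\delta$, and $\mathbf p_1$ is covered by the first case. Take any finite set of $\ell$ and any constants $\alpha_\ell$ of modulus $1$, and consider
\[f(t)=\sum_\ell\alpha_\ell F_\ell\big((s,w)+(t-1)(\mathbf p-\mathbf p_0)\big),\qquad 0\le\Re(t)\le t_1.\]
By Lemma \ref{each}, $f$ is holomorphic and of polynomial growth in this strip. On the two edges, the argument of $F_\ell$ has real part $\mathbf p_0$ or $\mathbf p_1$. So on the edges $f(t)(1+t)^{-A}\ll(1+|s|+|w|)^A$, uniformly in the finite set and in the $\alpha_\ell$. By Phragm\'en--Lindel\"of the same bound holds at $t=1$. Choosing $\alpha_\ell$ with $\alpha_\ell F_\ell(s,w)=|F_\ell(s,w)|$ proves \eqref{claim}.

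On $\Omega_\delta$ we have $\sigma+\tau>1+2\delta$ and $\sigma+2\tau>2+4\delta$, so that $|\Pi Z_\ell|\le N(\ell)^{-\delta}|F_\ell|$. By \eqref{claim}, the series $\sum_\ell\mu(\ell)\Pi Z_\ell$ converges locally uniformly to a moderate function on $\Omega_\delta$. By \eqref{mobius}, $\Pi Z=(s-1)H$ is therefore moderate on $\Omega_\delta$. It vanishes on the line $s=1$, since it does so for large $\tau$. Hence $H$ is holomorphic, and it is moderate by the maximum principle on small discs around $s=1$.
\end{proof}

\section{The Constants}\label{sec:constants}

By \eqref{CE}, the residues $C_s$ and $E_s$ of $Z(s,w)$ are meromorphic in $s$. We may therefore compute each of them in a convenient range of $s$. Put $h(m)=\prod_{\varpi\mid m}(1+N(\varpi)^{-1})^{-1}$ and
\[Y(z)=\sum_d\frac{h(d)}{N(d)^z}=(1-3^{-z})\zeta_K(z)\prod_\varpi\Big(1-\frac1{N(\varpi)^z(N(\varpi)+1)}\Big).\]
The product continues $Y$ to $\Re(z)>0$.

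\subsection{The Term From Cubes}

Take $1<\sigma<1+\delta$ and use \eqref{second}. By \eqref{ahat}, $\hat a_m(0)$ vanishes unless $m=d^3$, in which case it equals $N(m)\prod_{\varpi\mid d}(1-N(\varpi)^{-1})$. So Lemma \ref{epstein} gives
\[C_s=\frac{2\pi}{81\sqrt3\,(1-3^{-s})}\sum_d\frac1{N(d)^{3s}}\prod_{\varpi\mid d}\Big(1-\frac1{N(\varpi)}\Big)\sum_{(\ell,d)=1}\frac{\mu(\ell)}{N(\ell)^2}.\]
Since $\prod_\varpi(1-N(\varpi)^{-2})=9/(8\zeta_K(2))$, this is
\begin{equation}\label{Cs}
C_s=\frac{\pi\,Y(3s)}{36\sqrt3\,\zeta_K(2)\,(1-3^{-s})}.
\end{equation}
By continuation, \eqref{Cs} holds for $0<\sigma\le1$, $s\ne\frac13$. The constant $C_{1/3}=H(\frac13,1)$ is the residue of \eqref{Cs} at $s=\frac13$. As $\zeta_K$ has residue $\pi/(3\sqrt3)$, we get
\begin{equation}\label{C13}
C_{1/3}=\frac{\pi^2}{2\cdot3^6\,(1-3^{-1/3})\,\zeta_K(2)}\prod_\varpi\Big(1-\frac1{N(\varpi)(N(\varpi)+1)}\Big).
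\end{equation}

\subsection{The Term From Gauss Sums}

Take $\sigma<0$. For $q\equiv1\pmod9$, formula \eqref{FE} gives
\[L(s,\chi_q)=\frac{X(s)N(q)^{-s}}{1-3^{s-1}}\sum_m\frac{g(m,q)}{N(m)^{1-s}}.\]
By \eqref{gmult} and the vanishing noted before \eqref{glocal}, a nonzero term has $q$ squarefree if and only if $(q,m)=1$. We sum over squarefree $q$, detecting $q\equiv1\pmod9$ by $\frac19\sum_\eta\overline{\chi_q(\eta)}$, and obtain
\begin{equation}\label{dual}
Z(s,w)+\zeta_K(s)=\frac{X(s)}{9(1-3^{s-1})}\sum_\eta\sum_m\frac{\psi_{\rad m}(\eta m,s+w)}{N(m)^{1-s}}.
\end{equation}
This holds for $\sigma+\tau>2$, and by Lemma \ref{coprime} we may take the residue at $s+w=\frac43$ term by term.

Let $\rho(r)=\Res_{u=4/3}\psi(r,u)$. Patterson's evaluation \cite[I, Theorems 8.1 and 9.1, and II]{Pat}, recorded also in \cite[\S6]{DDDS}, states that $\rho(\eta m)=0$ unless $m=\ell d^3$, and that
\[\rho(\eta\ell d^3)=\rho(\eta)\,\overline{g(\eta,\ell)}\,N(\ell)^{-2/3}.\]
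Here
\[\rho(1)=\frac{(2\pi)^{5/3}}{8\cdot3^{3/2}\,\Gamma(2/3)\zeta_K(2)},\qquad \rho(\omega^a\lambda^2)=3^{-1/3}e^{-2\pi ia/9}\rho(1)\quad(a=0,\pm1),\]
and $\rho(\eta)=0$ for the other five $\eta$. In particular, for $r=\eta m$ the residue $\rho(r\varpi^j)$ depends only on $j$ modulo $3$. If $\varpi\nmid r$, then $\rho(r\varpi)=\overline Gp^{-2/3}\rho(r)$ and $\rho(r\varpi^2)=0$, in the notation of \eqref{solve}. Taking residues in \eqref{solve}, we see that each new prime contributes the factor $(1-p^{-1})/(1-p^{-2})=h(\varpi)$. Hence $\Res_{u=4/3}\psi_\ell(r,u)=h(\ell)\rho(r)$, and \eqref{dual} gives
\begin{equation}\label{Eseries}
E_s=\frac{X(s)}{9(1-3^{s-1})}\sum_\eta\rho(\eta)\sum_{m\text{ squarefree}}\frac{\overline{g(\eta,m)}}{N(m)^{5/3-s}}\sum_d\frac{h(md)}{N(d)^{3-3s}}\qquad(\sigma<0).
\end{equation}

It remains to continue this series. Comparing Euler factors, the sum over $d$ equals
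\[Y(3-3s)\sum_{\ell\mid m}\mu(\ell)h_s(\ell),\qquad\text{where}\quad h_s(\ell)=\prod_{\varpi\mid\ell}\frac{1-N(\varpi)^{3s-3}}{N(\varpi)+1-N(\varpi)^{3s-3}}.\]
Writing $m=\ell m'$ and using \eqref{gmult}, we arrive at
\begin{equation}\label{Es}
E_s=\frac{X(s)Y(3-3s)}{9(1-3^{s-1})}\sum_\eta\rho(\eta)\sum_\ell\frac{\mu(\ell)h_s(\ell)\overline{g(\eta,\ell)}}{N(\ell)^{5/3-s}}\;\overline{\psi_\ell(\eta\ell,5/3-\bar s)}.
\end{equation}
For $\sigma<\frac23$, the coefficient of $\overline{\psi_\ell}$ is $O(N(\ell)^{-3/2+\epsilon})$. By Lemma \ref{coprime}, the series converges absolutely and locally uniformly for $\sigma<\frac23$, $s\ne\frac13$. So \eqref{Es} holds in this whole range, and the proof of Theorem \ref{main} is complete.

\begin{remark}
The series \eqref{Eseries} is the one whose continuation defines $E'_s$ in \cite{Ham}, and \eqref{C13} is the constant $C_{1/3}$ given there. The formula printed for $C_s$ in \cite{Ham} has $3^{7/2}$ where \eqref{Cs} gives $3^{5/2}$. This appears to be a misprint, since \eqref{Cs} agrees both with that value of $C_{1/3}$ and, at $s=\frac12$, with the leading constant in \cite{DDDS}.
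\end{remark}

\end{document}
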